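\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{bm}

\newcommand{\bk}{\mathbf{k}}  \newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}  \newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}  \newcommand{\bn}{\mathbf{n}}
\newcommand{\bV}{\mathbf{V}}  \newcommand{\bS}{\mathbf{S}}
\newcommand{\bom}{\bm{\omega}}  \newcommand{\bep}{\bm{\varepsilon}}
\newcommand{\bOm}{\bm{\Omega}}  \newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bsi}{\bm{\sigma}}  \newcommand{\bGa}{\bm{\Gamma}}
\newcommand{\tE}{\widetilde{E}} \newcommand{\tr}{\operatorname{tr}}

\title{\boldmath Local spin polarization and spin alignment to all orders in thermal vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We obtain the spin-dependent distribution function of free massive particles in
global equilibrium to all orders in the thermal vorticity $\varpi$, for any spin and any
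combination of rotation and acceleration. It is generated by one closed expression built from
the matrix $\tan(\varpi/2)$. For Boltzmann statistics the vorticity expansion converges in a
range independent of momentum and mass, and its sum gives exact formulas for the local
polarization and spin alignment. For quantum statistics every order follows by a substitution.
For fermions we also give an integral representation at real vorticity with an exponentially
small error bound. We show that a momentum-dependent spin basis can give the local polarization
an arbitrary value unless $\varpi^{\mu\nu}k_\nu=0$. Finally we derive the exact rest-frame
density matrix and the Wigner function of the Proca field. The rest-frame polarization departs
at third order from the exponential form in current use.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Hyperon polarization and vector meson spin alignment, predicted in Refs.~\cite{LW1,LW2}, are now
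measured at RHIC and the LHC \cite{STAR1,STAR2,ALICE}. Thermal vorticity provides the equilibrium
baseline against which other mechanisms are judged, so it is useful to know its effect exactly.

Global equilibrium is described by
\begin{equation}
\hat\rho=\frac1Z\exp\Big(-b_\mu P^\mu+\alpha Q+\frac12\varpi_{\mu\nu}J^{\mu\nu}\Big),
\qquad \beta(x)=b+\varpi x ,
\end{equation}
where $\beta^\mu$ is the four-temperature. We treat the thermal vorticity as the matrix
$\varpi^\mu{}_\nu$. In terms of its acceleration part $\bep$ and its rotation part $\bom$, it
acts on a four-vector as
\begin{equation}
\label{varpi}
\varpi v=\big(\bep\cdot\mathbf v,\ v^0\bep+\bom\times\mathbf v\big).
\end{equation}
The standard first-order polarization of a spin-1/2 particle along $\bn_3$ is
\cite{Becattini13}
\begin{equation}
\label{standard}
P(x,k)=-\frac{f_F'}{2f_F}\,\bom_*\cdot\bn_3,\qquad
\bom_*=\frac1m\Big[E_k\bom-\bep\times\bk-\frac{(\bom\cdot\bk)\bk}{E_k+m}\Big].
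\end{equation}
Here $E_k=\sqrt{m^2+\bk^2}$, a star denotes the rest frame of the particle, and
$f_{F,B}(y)=1/(e^y\pm1)$ are evaluated at $y=\beta\cdot k-\alpha$.

Gao and Yang \cite{GY} started instead from the spin-dependent distribution function \cite{GLW}
\begin{equation}
\label{fdef}
f_{rs}(x,k)=\int\frac{d^3\mathbf q}{(2\pi)^3}\,e^{-i(p'-p)\cdot x}\,
\langle a^{s\dagger}_{\bp}a^r_{\bp'}\rangle,\qquad
\bp=\bk-\frac{\mathbf q}2,\quad \bp'=\bk+\frac{\mathbf q}2,
\end{equation}
with $p$ and $p'$ on shell. For a fixed axis they found the leading terms of the polarization
and of the spin alignment,
\begin{equation}
\label{GYresult}
P=-\frac{f_F'}{2f_F}\,\bOm_k\cdot\bn_3,\qquad
\rho_{00}=\frac13-\frac{f_B''}{6f_B}\Big[(\bOm_k\cdot\bn_3)^2-\frac13\bOm_k^2\Big],\qquad
\bOm_k=\bom-\frac{\bep\times\bk}{E_k+m},
\end{equation}
and they found additional terms when the axis depends on the momentum.

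Two lines of work go beyond these formulas. The first is perturbative. Wigner functions are known
to second order for vector bosons \cite{Zhang,Yang} and for lower spins \cite{Daher,Olzi}, and to
first order for spin 3/2 \cite{RS}. The second uses imaginary vorticity.
Refs.~\cite{BBP,PBB} give the exact scalar and Dirac Wigner functions as formal series of momentum
integrals, which are continued to real vorticity after integration. Palermo and Becattini
\cite{PB} obtained in this way a momentum-space density matrix for any spin,
\begin{equation}
\label{PBformula}
\Theta(k)\propto f_{F,B}\big(b\cdot k-\alpha-\bom_*\cdot\bS\big),
\end{equation}
where $\bS$ are the spin matrices. Their derivation imposes $\varpi k=0$ at imaginary vorticity,
cancels a factor $\delta^3(0)$, and releases the constraint after the continuation. The Boltzmann
form $e^{\bom_*\cdot\bS}$ also serves as a local density matrix in thermal models
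\cite{Florkowski,Banerjee}. To our knowledge, the local spin density matrix at real vorticity has
not been given to all orders for $\varpi k\neq0$, which is the case for almost every momentum.

In this work we calculate it. The main result is Eq.~\eqref{master}, which together with
Eqs.~\eqref{Fscalar} and \eqref{Pi} generates the distribution \eqref{fdef} for every spin and to
every order. The calculation combines two known ingredients. One is the observation of
Refs.~\cite{BBP,PBB} that the statistical weight becomes a Poincar\'e transformation at imaginary
parameters. The other is the Cayley parametrization of Weyl symbols, familiar from linear canonical
transformations \cite{Ozorio}. With it, the momentum integral and the Wigner rotation can both be
evaluated without a constraint on $k$.

Sec.~\ref{sec:scalar} treats the scalar field and the convergence of the expansion.
Sec.~\ref{sec:dirac} treats the Dirac field, Sec.~\ref{sec:vector} the vector field and higher
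spins, and Sec.~\ref{sec:summary} collects the results. All particles are free and have $m>0$.
Antiparticles follow from $\alpha\to-\alpha$. The metric is $\mathrm{diag}(1,-1,-1,-1)$. For a
complex three-vector, $\mathbf v^2=\mathbf v\cdot\mathbf v$ involves no conjugation, while
$|\mathbf v|$ is the Hermitian norm. The size of the vorticity is measured by
$\lambda=\sqrt{\bep^2+\bom^2}$.

\section{Scalar field}
\label{sec:scalar}

We start from the equilibrium two-point function \cite{GY},
\begin{equation}
\label{twopoint}
\langle a^\dagger_{\bp}a_{\bp'}\rangle=(2\pi)^3\langle\bp'|f_0(h-\alpha)|\bp\rangle,
\qquad \langle\bp'|\bp\rangle=\delta^3(\bp'-\bp).
\end{equation}
The function $f_0(y)$ stands for $f_B$, $f_F$ or the Boltzmann weight $e^{-y}$. The operator $h$ is
$b\cdot P-\frac12\varpi_{\mu\nu}J^{\mu\nu}$ acting on one-particle wave functions,
\begin{equation}
\label{h}
h=b\cdot p+i\bV_p\cdot\nabla_p+\frac i2\big(\nabla_p\cdot\bV_p\big),\qquad
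\bV_p=E_p\bep+\bom\times\bp .
\end{equation}
For $\varpi\ne0$ it is unbounded below, since translating a wave packet by $\mathbf x$ adds
$\mathbf x\cdot\langle\bV\rangle$ to $\langle h\rangle$. As in Ref.~\cite{GY}, we therefore read
Eq.~\eqref{twopoint} as an expansion in $\varpi$. For fermions it also has a meaning beyond the
expansion, to which we return in Sec.~\ref{sec:dirac-fixed}.

One function generates the expansion for all statistics. Write $h-\alpha=X+Y$ with
$X=b\cdot p-\alpha$. The commutator $C=[X,Y]$ is a function of $\bp$ and commutes with $X$, so the
Dyson series is
\begin{equation}
\label{dyson}
e^{-z(X+Y)}=e^{-zX}\sum_{N\ge0}(-z)^N\int_{1>t_1>\dots>t_N>0}d^Nt\;
(Y+zt_1C)\cdots(Y+zt_NC).
\end{equation}
Each order is $e^{-zX}$ times a polynomial in $z$. By linear superposition of exponentials, the
expansion of $f_0(X+Y)$ follows from the substitution
\begin{equation}
\label{rule}
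(-z)^j\,e^{-zy}\ \longrightarrow\ f_0^{(j)}(y).
\end{equation}
This rule commutes with $\partial_y$. It may therefore be applied after the integration in
Eq.~\eqref{fdef}, and after $b$ has been expressed through $\beta(x)$. We need only
\begin{equation}
\label{Fdef}
F_z(x,k)=\int d^3\bp\,d^3\bp'\,\delta^3\Big(\bk-\frac{\bp+\bp'}2\Big)e^{-i(p'-p)\cdot x}
\langle\bp'|e^{-z(h-\alpha)}|\bp\rangle .
\end{equation}
A polynomial is fixed by its values on the imaginary axis, so it suffices to evaluate $F_z$ at
$z=i\eta$ with $\eta$ real.

The operator $e^{-i\eta h}$ is unitary, and $i\partial_\eta\psi=h\psi$ is a first-order equation.
Its characteristics obey $\dot\bp=-\bV_p$, that is $\dot p=-\varpi p$. Along them
$\nabla_p\cdot\bV_p=-\dot E_p/E_p$, so $\sqrt{E_p}\,\psi$ changes only by a phase. This gives
\begin{equation}
\label{kernel}
\langle\bp'|e^{-i\eta h}|\bp\rangle=\sqrt{\frac{E_{p'}}{E_p}}\,
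\delta^3(\bp'-\bm{\Lambda p})\,e^{-ib\cdot\ell},\qquad
\Lambda=e^{-\eta\varpi},\qquad \ell=\int_0^\eta d\eta'\,e^{-\eta'\varpi}p ,
\end{equation}
where $\bm{\Lambda p}$ is the spatial part of $\Lambda p$. Kernels of this form make up the series
of Ref.~\cite{BBP}. On smooth wave packets of compact support, Eq.~\eqref{kernel} depends smoothly
on $\varpi$, and its Taylor series is \eqref{dyson}. Since $p'-p=-\varpi\ell$ and $\varpi_{\mu\nu}$
is antisymmetric, the phases in Eqs.~\eqref{Fdef} and \eqref{kernel} combine into
$e^{-i\beta(x)\cdot\ell}$.

To do the remaining integral we introduce the mean momentum $K=(p+p')/2=(K^0,\bk)$ and the matrix
\begin{equation}
\tau=\tan\frac{z\varpi}2,\qquad \Lambda=e^{iz\varpi}=\frac{1+i\tau}{1-i\tau}.
\end{equation}
Being an odd function of $\varpi$, the matrix $\tau$ has the form \eqref{varpi}, with two vectors
$\be$ and $\bw$ in place of $\bep$ and $\bom$. Define the real invariants $\omega_0$ and
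$\varepsilon_0$ by $(\omega_0+i\varepsilon_0)^2=(\bom+i\bep)^2$. Then
\begin{equation}
\label{ew}
\bw\pm i\be=\frac{t_w\pm it_e}{\omega_0\pm i\varepsilon_0}\,(\bom\pm i\bep),\qquad
t_w=\tanh\frac{z\omega_0}2,\qquad t_e=\tan\frac{z\varepsilon_0}2 .
\end{equation}
This is immediate in a frame where $\bep$ and $\bom$ are parallel, and both sides transform in the
same way under Lorentz transformations. The case $\omega_0=\varepsilon_0=0$ follows by continuity.
The same frame gives
\begin{equation}
\label{Delta}
\Delta\equiv\det(1-i\tau)=(1+t_e^2)(1-t_w^2)=1+\be^2-\bw^2-(\be\cdot\bw)^2 .
\end{equation}
We also need a bound. For complex $z$ with $|z|\lambda<\pi$, the inequality
$|\omega_0|\le\lambda$ implies
$|t_w|\le\tan(|z\omega_0|/2)\le(|\omega_0|/\lambda)\tan(|z|\lambda/2)$, and likewise for $t_e$.
Hence
\begin{equation}
\label{bound}
|\be|^2+|\bw|^2=\lambda^2\,\frac{|t_w|^2+|t_e|^2}{\omega_0^2+\varepsilon_0^2}
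\le\tan^2\frac{|z|\lambda}2 .
\end{equation}

The relation $p'=\Lambda p$ is solved by $p=(1-i\tau)K$ and $p'=(1+i\tau)K$, or
\begin{equation}
\label{pp}
p,\,p'=\big(K^0\mp i\be\cdot\bk,\ \bk\mp i\bd\big),\qquad \bd=K^0\be+\bw\times\bk .
\end{equation}
Moreover $i\ell=2\varpi^{-1}\tau K$, where $\varpi^{-1}\tau$ is defined by its power series. The
condition $p^2=m^2$ becomes
\begin{equation}
\label{shell}
K^2-(\tau K)^2=m^2,\qquad\text{that is}\qquad (K^0)^2-E_k^2=(\be\cdot\bk)^2-\bd^2 .
\end{equation}
As $K^0$ varies at fixed $\bk$, the point $p$ moves on a line with the real direction $(1,-i\be)$.
By Eq.~\eqref{bound} this line is timelike for $|\eta|\lambda<\pi/2$, so it meets the positive mass
shell exactly once. At that point
$\tE\equiv\frac12\partial p^2/\partial K^0=K^0+\be\cdot\bd$ is positive. Solving the quadratic
equation \eqref{shell}, we find
\begin{equation}
\label{K0}
\begin{aligned}
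\tE&=\sqrt{(1+\be^2)\big[E_k^2+(\be\cdot\bk)^2-(\bw\times\bk)^2\big]
+\big[\be\cdot(\bw\times\bk)\big]^2},\\
K^0&=\frac{\tE-\be\cdot(\bw\times\bk)}{1+\be^2}.
\end{aligned}
\end{equation}
The Jacobian follows from the invariant measure,
\begin{equation}
\label{jac}
\frac{d^3\bp}{2E_p}=d^4p\,\delta(p^2-m^2)=\Delta\,d^4K\,\delta\big(K^2-(\tau K)^2-m^2\big)
=\Delta\,\frac{d^3\bk}{2\tE}.
\end{equation}
Inserting Eqs.~\eqref{kernel} and \eqref{jac} into Eq.~\eqref{Fdef}, and using
$E_pE_{p'}=(K^0)^2+(\be\cdot\bk)^2$, we arrive at
\begin{equation}
\label{Fscalar}
\boxed{\;F_z(x,k)=\frac{\Delta}{\tE}\sqrt{(K^0)^2+(\be\cdot\bk)^2}\;
\exp\Big[z\alpha-\beta(x)\cdot\frac{\tan(z\varpi/2)}{\varpi/2}K\Big].\;}
\end{equation}

For Boltzmann statistics the rule \eqref{rule} sets $z=1$ in every order. We now show that the
resulting series converges to $F_1$ whenever
\begin{equation}
\label{range}
\lambda\le3/4 ,
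\end{equation}
for all $\bk$, $m$ and $\beta$. Put $z=1$ and replace $\varpi$ by $\xi\varpi$ with complex
$|\xi|\le1$. Eq.~\eqref{bound} gives $|\be|^2+|\bw|^2\le\tan^2(3/8)<0.16$. In the disc
$|K^0-E_k|\le E_k/2$, the Cauchy--Schwarz inequality gives $|\bd|^2<0.16\times\frac{13}4E_k^2$. On
the boundary of this disc we thus have
\begin{equation}
\big|(\be\cdot\bk)^2-\bd^2\big|<0.68\,E_k^2<\tfrac34E_k^2\le\big|(K^0)^2-E_k^2\big| .
\end{equation}
By Rouch\'e's theorem, Eq.~\eqref{shell} has exactly one root in the disc. The root is simple and
therefore holomorphic in $\xi$. Since $|\be\cdot\bk|<0.4E_k$ and $|\be\cdot\bd|<0.3E_k$, we also
have
\begin{equation}
\label{positive}
\mathrm{Re}\,(K^0\pm i\be\cdot\bk)>0.1E_k,\qquad \mathrm{Re}\,\tE>0.2E_k,\qquad |\Delta-1|<0.2 .
\end{equation}
Every factor in Eq.~\eqref{Fscalar} is then holomorphic in a neighborhood of $|\xi|\le1$, and the
Taylor series converges at $\xi=1$. We have not tried to optimize the constant $3/4$.

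As a check we expand to second order at fixed $\beta$. With $\be\simeq z\bep/2$,
$\bw\simeq z\bom/2$ and $K^0\simeq E_k+z^2(\varpi k)^2/(8E_k)$, we obtain
\begin{equation}
\label{scalar2}
F_z=e^{-zy}\big[1+z^2c_2-z^3c_3+O(\varpi^4)\big],\qquad
f=f_B+c_2f_B''+c_3f_B'''+O(\varpi^4),
\end{equation}
where
\begin{equation}
c_2=\frac18\Big[\frac{(\bep\cdot\bk)^2}{E_k^2}+\frac{2\bk\cdot(\bom\times\bep)}{E_k}-2\bom^2\Big],
\qquad
c_3=\frac{\beta^0(\varpi k)^2}{8E_k}-\frac{(\varpi\beta)\cdot(\varpi k)}{12}.
\end{equation}
The coefficient $c_2$ agrees with the preprint \cite{GY}, which contains only the spatial part of
the second term of $c_3$. The first term can be tested on the axis of a rigidly rotating gas. There
\begin{equation}
F_z=\mathrm{sech}^2\frac{z\omega}2\,
\exp\Big[z\alpha-zb^0\sqrt{m^2+k_\parallel^2+k_\perp^2\,\mathrm{sech}^2(z\omega/2)}\Big],
\end{equation}
whose momentum integral is independent of $\omega$. This is required, because only modes with no
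angular momentum about the axis are nonzero on it. The difference in $c_3$ does not affect
Eq.~\eqref{GYresult}.

\section{Dirac field}
\label{sec:dirac}

We define spin states by the pure boost from the rest frame. For any spin $S$, the Poincar\'e
generators \cite{Foldy} then add one term to Eq.~\eqref{h},
\begin{equation}
\label{hspin}
h\ \to\ h-\bOm_p\cdot\bS .
\end{equation}
Ref.~\cite{GY} derives this term from the Dirac and Proca fields. It does not change $C$, so the
rule \eqref{rule} still holds. For $\bS=\bsi/2$, the kernel \eqref{kernel} is multiplied by the
$SU(2)$ matrix $R=R_\eta(p)$ that solves
\begin{equation}
\label{Rode}
\partial_\eta R=\frac i2\,\bOm_{p'}\cdot\bsi\,R,\qquad R_0=1 .
\end{equation}
Only one pair $(p,p')$ contributes at a given $\bk$. The generating function is therefore $F_zR$,
with $R$ evaluated at the momenta \eqref{pp}.

The solution of Eq.~\eqref{Rode} is the Wigner rotation. To write it down, let
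$p_\pm=E_p\pm\bp\cdot\bsi$ and $A_\pm=\exp[\frac z2(\bom\pm i\bep)\cdot\bsi]$. For $z=i\eta$ these
satisfy $p'_\pm A_\mp=A_\pm p_\pm$. The pure boost is $L_p=(m+p_+)/\sqrt{2m(E_p+m)}$, and its
inverse has $p_-$ in place of $p_+$. Using $p_-p_+=m^2$, we have
\begin{equation}
\label{Rwigner}
R=L_{p'}^{-1}A_+L_p=\frac{A_+(m+p_+)+A_-(m+p_-)}{2\sqrt{(E_p+m)(E_{p'}+m)}} .
\end{equation}
Next write $\bom\pm i\bep=(\omega_0\pm i\varepsilon_0)\bm\nu_\pm$ with $\bm\nu_\pm^2=1$. The
exponentials factorize, and Eqs.~\eqref{ew} and \eqref{Delta} give
\begin{equation}
\sqrt\Delta\,A_\pm=(1+t_w\bm\nu_\pm\cdot\bsi)(1\pm it_e\bm\nu_\pm\cdot\bsi)
=1\pm i\be\cdot\bw+(\bw\pm i\be)\cdot\bsi .
\end{equation}
The numerator of Eq.~\eqref{Rwigner} is thus $2/\sqrt\Delta$ times
\begin{equation}
m+E_p+i\be\cdot\bp+\bsi\cdot\big[(m+E_p)\bw+i(\be\cdot\bw)\bp-\be\times\bp\big].
\end{equation}
We insert $E_p=K^0-i\be\cdot\bk$ and $\bp=\bk-i\bd$. The scalar part becomes $m+\tE$. In the vector
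part, the terms with an explicit $i$ cancel because
$\be\times\bd=(\be\cdot\bk)\bw-(\be\cdot\bw)\bk$. The result is
\begin{equation}
\label{R}
R=\frac{(m+\tE)\,(1+\bPi\cdot\bsi)}{\sqrt{\Delta\,[(K^0+m)^2+(\be\cdot\bk)^2]}}
=\frac{1+\bPi\cdot\bsi}{\sqrt{1-\bPi^2}},
\end{equation}
where the second form uses $\det R=1$, and
\begin{equation}
\label{Pi}
\boxed{\;\bPi=\frac{(K^0+m)\,\bw-\be\times\bk+(\be\cdot\bw)\,(K^0\be+\bw\times\bk)}{\tE+m}.\;}
\end{equation}
To first order $\bPi=z\bOm_k/2$, which verifies Eq.~\eqref{Rode} at $\eta=0$. The first expression
in Eq.~\eqref{Rwigner} obeys the composition law
\begin{equation}
\label{cocycle}
R_{\eta+\eta'}(p)=R_\eta\big(e^{-\eta'\varpi}p\big)R_{\eta'}(p),
\end{equation}
so Eq.~\eqref{Rode} holds for all $\eta$.

\subsection{Polarization along a fixed direction}
\label{sec:dirac-fixed}

By Eq.~\eqref{positive}, $R$ and $\bPi$ are holomorphic in the same disc as $F_z$. In the range
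\eqref{range}, the Boltzmann series therefore sums to $F_1R$. The polarization
$P=\tr(f\,\bsi\cdot\bn_3)/\tr f$ is exactly
\begin{equation}
\label{Pexact}
P(x,k)=\bPi\cdot\bn_3\big|_{z=1}.
\end{equation}
At $z=1$ the matrix $R$ is Hermitian, with unit determinant and positive trace. Hence $f_{rs}$ is
positive definite and $|\bPi|<1$. The polarization does not depend on $x$, $b$ or $\alpha$. For pure
rotation it is $\tanh(\omega/2)$ along $\bom$ at every momentum. For pure acceleration,
\begin{equation}
\bPi\big|_{z=1}=-\frac{\sin(\varepsilon/2)\;\hat{\bep}\times\bk}
{m\cos(\varepsilon/2)+\sqrt{E_k^2+(\hat{\bep}\cdot\bk)^2\tan^2(\varepsilon/2)}} .
\end{equation}

For Fermi--Dirac statistics we expand and apply the rule \eqref{rule}. By Eq.~\eqref{ew}, the cubic
terms of $\bw$ and $\be$ are $z^3/24$ times $(\bep^2-\bom^2)\bom-(\bep\cdot\bom)\bep$ and
$(\bep^2-\bom^2)\bep+(\bep\cdot\bom)\bom$, respectively. It follows that
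$\bPi=z\bOm_k/2+z^3\bPi_3+O(\varpi^5)$, with
\begin{align}
\label{Pi3}
\bPi_3={}&\frac1{24}\Big[(\bep^2-\bom^2)\bOm_k
-(\bep\cdot\bom)\Big(\bep+\frac{\bom\times\bk}{E_k+m}\Big)\Big]\nonumber\\
&+\frac{(\bep\cdot\bom)\bV_k-(\bep\cdot\bV_k)\bOm_k}{8(E_k+m)}
+\frac{(\varpi k)^2\,\bep\times\bk}{16E_k(E_k+m)^2}.
\end{align}
Combining this with Eqs.~\eqref{scalar2} and \eqref{R}, we find
\begin{equation}
\label{P3}
P=-\frac{\frac12\big[f_F'+(c_2+\frac18\bOm_k^2)f_F'''+c_3f_F^{(4)}\big]\bOm_k+f_F'''\,\bPi_3}
{f_F+(c_2+\frac18\bOm_k^2)f_F''+c_3f_F'''}\cdot\bn_3+O(\varpi^5).
\end{equation}
The leading term is the polarization in Eq.~\eqref{GYresult}.

For fermions we can go beyond the expansion. The operator $h$ generates a unitary group, so
$f_F(h-\alpha)$ exists for every real $\varpi$ and lies between 0 and 1. We apply to it the
identity
\begin{equation}
\label{sinh}
f_F(y)=\frac12-\int_0^\infty d\eta\,\frac{\sin\eta y}{\sinh\pi\eta}
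\end{equation}
and split the integral at any $\eta_0<\pi/(2\lambda)$. Below $\eta_0$, Eqs.~\eqref{Fscalar} and
\eqref{R} were derived with no expansion and no continuation. Hence
\begin{equation}
\label{fermi}
f(x,k)=\frac12+\int_0^{\eta_0}d\eta\,
\frac{(F_zR)_{z=i\eta}-(F_zR)_{z=-i\eta}}{2i\sinh\pi\eta}+\delta f .
\end{equation}
The remainder $\delta f$ is the transform \eqref{Fdef} of an operator whose norm is at most
\begin{equation}
\label{error}
\int_{\eta_0}^\infty\frac{d\eta}{\sinh\pi\eta}=\frac1\pi\ln\coth\frac{\pi\eta_0}2 .
\end{equation}
This is not a pointwise bound on $\delta f$. It bounds the error in the occupation number of every
normalized one-particle state. For $\eta_0\to\pi/(2\lambda)$ and small $\lambda$ it is about
$(2/\pi)e^{-\pi^2/(2\lambda)}$, which is below $10^{-21}$ at $\lambda=0.1$.

For pure acceleration the remainder can be removed. In that case
$|\be|=\tanh(|\eta|\varepsilon/2)<1$, so the derivation of Eq.~\eqref{Fscalar} holds for all
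$\eta$. Also $|F_{i\eta}|\le1$ and $R$ is unitary. Eq.~\eqref{fermi} then holds with
$\eta_0=\infty$ and $\delta f=0$, as an absolutely convergent integral, for any $\varepsilon$.

The series produced by the rule \eqref{rule} is the asymptotic expansion of the explicit part of
Eq.~\eqref{fermi}. To see this, scale $\varpi\to\xi\varpi$ at fixed $\beta$ and take
$\eta_0=3/(4\xi\lambda)$. Then $F_zR=B(\xi\eta)e^{-i\eta\chi(\xi\eta)}$, where $B$ and the real
function $\chi$ are smooth on a fixed compact interval. Its $N$th derivative in $\xi$ is bounded by
a constant times $|\eta|^N(1+|\eta|)^N$. Taylor's formula can thus be integrated against
$1/\sinh\pi\eta$. Extending the integral of each term to infinity costs an exponentially small
error, and the derivatives of Eq.~\eqref{sinh} then give the rule \eqref{rule}.

\subsection{Polarization along momentum-dependent directions}
\label{sec:dirac-moving}

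Let the basis spinors be the columns of a real-analytic matrix $U(\bp)\in SU(2)$. The kernel is
then multiplied by $U(\bp')^{-1}$ on the left and by $U(\bp)$ on the right. By Eq.~\eqref{pp}, the
generating function is $F_zR^U$ with
\begin{equation}
\label{RU}
R^U=U(\bk+i\bd)^{-1}\,R\;U(\bk-i\bd)
\equiv U(\bk)^{-1}\frac{1+\bPi^U\cdot\bsi}{\sqrt{1-(\bPi^U)^2}}\,U(\bk).
\end{equation}
This gives the additional terms of Ref.~\cite{GY} to all orders. The range of convergence now also
depends on the distance from $\bk$ to the singularities of $U$.

For an axis $\bn_3$ with polar angles $\vartheta(\bp)$ and $\varphi(\bp)$, take
$U=e^{-i\varphi\sigma_3/2}e^{-i\vartheta\sigma_2/2}$. Then
$(\bV_k\cdot\nabla_kU)U^{-1}=-\frac i2\bGa\cdot\bsi$, and $\bd\simeq z\bV_k/2$ gives at first order
\begin{equation}
\label{Gamma}
\bPi^U\simeq\frac z2(\bOm_k-\bGa),\qquad
\bGa=(\bV_k\cdot\nabla_k\varphi)\,\hat{\mathbf z}
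+(\bV_k\cdot\nabla_k\vartheta)\,(-\sin\varphi,\cos\varphi,0).
\end{equation}
Let $\theta,\phi$ be the polar angles of $\bk$, and let $V_\phi=\bV_k\cdot\hat{\bm\phi}$. The three
choices studied in Ref.~\cite{GY} give
\begin{equation}
\begin{array}{c|ccc}
\bn_3&\hat{\bk}&\hat{\bm\phi}&\hat{\bm\theta}\\ \hline
(\vartheta,\varphi)&(\theta,\phi)&(\frac\pi2,\phi+\frac\pi2)&(\theta+\frac\pi2,\phi)\\[2pt]
|\bk|\,\bGa\cdot\bn_3&V_\phi\cot\theta&0&-V_\phi
\end{array}
\end{equation}
The first two entries agree with that reference. The third has the sign of its vector-field result,
which is opposite to the sign printed there for the Dirac field.

These terms can be as large as the whole effect. For a rigid rotation about $\hat{\mathbf z}$, the
azimuths of $\bp'$ and $\bp$ differ by $-\eta\omega$, and $R=e^{i\eta\omega\sigma_3/2}$. All three
bases then give $R^U=1$. The gas appears exactly unpolarized, although it is polarized in the fixed
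basis.

In fact, a choice of basis can produce any local polarization. Suppose $\varpi k\ne0$. This is
equivalent to $\bV_k\neq0$, because $(\varpi k)^0=\bV_k\cdot\bk/E_k$. Choose a plane through $\bk$
transverse to $\bV_k$. Every momentum near $k$ can be written uniquely as
$p=e^{-\eta'\varpi}\bar p$, with $\bar{\bp}$ in the plane and $\eta'$ small, and these coordinates
are analytic. For any real constant vector $\mathbf c$, counted as first order in $\varpi$, define
\begin{equation}
U(\bp)=R_{\eta'}(\bar p)\,e^{-i\eta'\mathbf c\cdot\bsi/2}.
\end{equation}
This basis coincides with the fixed one at $\bk$. Nevertheless, Eq.~\eqref{cocycle} gives
\begin{equation}
\label{anything}
R^U=e^{i(\eta+\eta')\mathbf c\cdot\bsi/2}\,
R_{\eta+\eta'}(\bar p)^{-1}R_\eta(p)R_{\eta'}(\bar p)\,e^{-i\eta'\mathbf c\cdot\bsi/2}
=e^{z\,\mathbf c\cdot\bsi/2}
\end{equation}
for small $\eta$, and hence to all orders. Conversely, if $\varpi k=0$ then $\bd=0$, and
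$\bPi^U=\bPi$ for every $U$. Thus \emph{the local polarization vector defined by Eq.~\eqref{fdef} is
independent of the spin basis if and only if $\varpi^{\mu\nu}k_\nu=0$.}

At first order this is the familiar shift of the position operator by a Berry connection
\cite{Xiao}. Since $\bV_k=\nabla_x(\beta\cdot k)$ and $\bGa$ is linear in $\bV_k$, the term
$f_0'\,\bGa\cdot\bS$ is a spatial divergence. For a finite system, integrating Eq.~\eqref{fdef} over
all space sets $\mathbf q=0$, and the dependence on $U$ reduces to a rotation of the axes. An
integral over a bounded part of an equilibrium medium retains it as a surface term.

\subsection{Polarization in the rest frame}
\label{sec:dirac-rest}

The fixed basis is itself a convention, because its boosts refer to the laboratory. A
frame-independent prescription is to evaluate Eq.~\eqref{fdef}, for each momentum, in the frame
where that momentum vanishes. This frame is unique up to a rotation. Let $\be_*$ and $\bw_*$ be the
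components of $\tau$ in it, and let $\kappa=\sqrt{1+\be_*^2}$. Setting $\bk=0$ in Eq.~\eqref{K0}
gives $K^0=m/\kappa$ and $\tE=\kappa m$, so that
\begin{equation}
\label{Pistar}
\bPi_*=\frac1\kappa\Big[\bw_*+\frac{(\be_*\cdot\bw_*)\,\be_*}{1+\kappa}\Big]
=\hat{\bom}_*\tanh\frac{z\omega_*}2+\frac{z^3}{48}\,\bep_*\times(\bep_*\times\bom_*)+O(\varpi^5).
\end{equation}
At first order this reproduces the standard formula \eqref{standard}. Its difference from
Eq.~\eqref{GYresult} is again a divergence,
\begin{equation}
\label{shift}
\bom_*-\bOm_k=\frac{\bk\times\bV_k}{m(E_k+m)},\qquad
f_0'\,\bS\cdot(\bom_*-\bOm_k)=\frac{\bS\times\bk}{m(E_k+m)}\cdot\nabla_xf_0 .
\end{equation}
The vector multiplying $\nabla_xf_0$ is the known displacement between the canonical and the
covariant position of a spinning particle \cite{Pryce}.

Another frame-independent object is the Wigner function
$\mathcal W(x,K)=\int d^4x'\,e^{-iK\cdot x'}\langle\bar\Psi(x+x'/2)\Psi(x-x'/2)\rangle$, in which
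$K^0$ is not integrated. We insert the mode expansion and use the middle form of Eq.~\eqref{jac}.
The particle part is generated by
\begin{equation}
\label{wigner}
\mathcal W_z=\mathcal N_z\sum_{r,s}u^r(p')R_{rs}\bar u^s(p),\qquad
\mathcal N_z=2\pi\Delta\,\delta\big(K^2-(\tau K)^2-m^2\big)\,
e^{z\alpha-2\beta\cdot\varpi^{-1}\tau K}.
\end{equation}
This is the general term of the series of Ref.~\cite{PBB} with its momentum integral carried out.
The delta function extends to all orders the shift of the mass shell discussed at second order in
Ref.~\cite{Daher}.

For timelike $K$ we go to its rest frame, where $\bp=-\bp'=-iK^0\be_*$ and $E_p=K^0=m/\kappa$. As
matrices in spin space,
\begin{equation}
\bar u(p)u(p')=2E_p,\qquad
\bar u(p)\bm\gamma\gamma_5u(p')=2E_p\bsi-\frac{2\bp\,(\bp\cdot\bsi)}{E_p+m}.
\end{equation}
The ratio of the axial to the scalar component of $\mathcal W_z$ is therefore
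\begin{equation}
\label{PiW}
\begin{aligned}
\bPi_W&=\bPi_*+\frac{(\be_*\cdot\bPi_*)\,\be_*}{1+\kappa}
=\frac{\bw_*+(\be_*\cdot\bw_*)\,\be_*}{\kappa}\\
&=\hat{\bom}_*\tanh\frac{z\omega_*}2
+\frac{z^3}{48}\big[4(\bep_*\cdot\bom_*)\bep_*-\bep_*^2\,\bom_*\big]+O(\varpi^5).
\end{aligned}
\end{equation}

We can now compare with Eq.~\eqref{PBformula}. Its Boltzmann limit gives the polarization
$\hat{\bom}_*\tanh(\omega_*/2)$. Both covariant local quantities, \eqref{Pistar} and \eqref{PiW},
contain in addition third-order terms that depend on the rest-frame acceleration. These terms
vanish under the constraint $\varpi k=0$, which means $\bep_*=0$. They cannot be recovered by
releasing the constraint afterwards.

When the constraint does hold, we have $p=p'=K=k$ and $\bOm_k=\bom_*$, and our result reduces to
\begin{equation}
F_zR=\mathrm{sech}^2\frac{z\omega_*}2\;e^{-z(b\cdot k-\alpha-\bom_*\cdot\bS)} .
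\end{equation}
For Boltzmann statistics this confirms Eq.~\eqref{PBformula} at these momenta. The prefactor is the
Jacobian $\Delta$, which does not appear if every delta function in the series is replaced by the
same $\delta^3(0)$. It depends on $z$, so for quantum statistics it does not cancel in the ratio.
It adds $\frac18\omega_*^2\,(f_F''/f_F)'\,\bom_*$ to the third-order polarization. Thus
Eq.~\eqref{PBformula}, which was derived as a ratio of infinite-volume quantities, should not be
read as an exact local density matrix.

\section{Vector field and higher spins}
\label{sec:vector}

For spin $S$, the matrix $\bsi/2$ in Eq.~\eqref{Rode} is replaced by $\bS$. The solution is
$D^S(R)$, the spin-$S$ representation of the same $R$. Its entries are polynomials in those of $R$,
so the proof of convergence is unchanged. The generating function for any spin is therefore
\begin{equation}
\label{master}
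\boxed{\;F^{(S)}_z(x,k)=F_z(x,k)\,D^S\!\left(\frac{1+\bPi\cdot\bsi}{\sqrt{1-\bPi^2}}\right).\;}
\end{equation}
For half-integer $S$, Eqs.~\eqref{fermi} and \eqref{error} hold with $D^S(R)$ in place of $R$.

\subsection{Alignment along a fixed direction}

For Boltzmann statistics in the range \eqref{range}, the local spin density matrix is exactly
\begin{equation}
\label{rhoS}
\rho=\frac{\sinh(\Phi/2)}{\sinh[(S+\frac12)\Phi]}\;e^{\bm\Phi\cdot\bS},\qquad
\hat{\bm\Phi}\tanh\frac\Phi2=\bPi\big|_{z=1}.
\end{equation}
All spin multipoles are thus fixed by the single vector \eqref{Pi}, evaluated with the mass of the
particle.

For $S=1$ we use linear polarization indices, with $(S_l)_{ij}=-i\epsilon_{lij}$. From
$\cosh\Phi=(1+\bPi^2)/(1-\bPi^2)$ and $\hat{\bm\Phi}\sinh\Phi=2\bPi/(1-\bPi^2)$ we have
\begin{equation}
\label{D1}
D^1_{ij}(R)=\frac{(1+\bPi^2)\delta_{ij}-2\Pi_i\Pi_j-2i\epsilon_{ijl}\Pi_l}{1-\bPi^2}.
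\end{equation}
The spin alignment is the normalized diagonal element along $\bn_3$,
\begin{equation}
\label{rho00}
\rho_{00}=\frac{1+\bPi^2-2(\bPi\cdot\bn_3)^2}{3+\bPi^2}\bigg|_{z=1}.
\end{equation}
Since $|\bPi|<1$, it obeys $0<\rho_{00}<1/2$. It exceeds $1/3$ exactly when
$(\bPi\cdot\bn_3)^2<\bPi^2/3$. For $\bn_3$ parallel to $\bPi$, it has the form of the quark
recombination formula \cite{LW2}, as expected for the symmetric product of two spin-1/2 matrices.

For Bose--Einstein statistics, introduce the notation
$\{\mathbf a,\mathbf c\}=(\mathbf a\cdot\bn_3)(\mathbf c\cdot\bn_3)-\frac13\mathbf a\cdot\mathbf c$.
By Eq.~\eqref{D1}, the combination $f_{00}-\frac13\tr f$ is generated by
$-2F_z\{\bPi,\bPi\}/(1-\bPi^2)$, and $\tr f$ is generated by $F_z(3+\bPi^2)/(1-\bPi^2)$. The rule
\eqref{rule} gives
\begin{equation}
\label{rho4}
\rho_{00}=\frac13-
\frac{\{\bOm_k,\bOm_k\}\big[f_B''+(c_2+\frac14\bOm_k^2)f_B^{(4)}+c_3f_B^{(5)}\big]
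+4\{\bOm_k,\bPi_3\}f_B^{(4)}}
{6\big[f_B+(c_2+\frac13\bOm_k^2)f_B''+c_3f_B'''\big]}+O(\varpi^6).
\end{equation}
The second-order term is the alignment in Eq.~\eqref{GYresult}.

\subsection{Alignment along momentum-dependent directions}

A change of basis acts through $D^S(U)$. Since $D^S$ is a representation, Eq.~\eqref{master}
becomes $F_zD^S(R^U)$, with $R^U$ from Eq.~\eqref{RU}. In particular, Eq.~\eqref{rho00} holds to all
orders with $\bPi$ replaced by $\bPi^U$. For the helicity basis, Eq.~\eqref{Gamma} gives
\begin{equation}
\bGa=\frac{\bV_k\cdot\hat{\bm\theta}}{|\bk|}\,\hat{\bm\phi}
+\frac{\bV_k\cdot\hat{\bm\phi}}{|\bk|\sin\theta}\,\hat{\mathbf z}.
\end{equation}
Replacing $\bOm_k$ by $\bOm_k-\bGa$ in Eq.~\eqref{GYresult} reproduces the second-order helicity
alignment of Ref.~\cite{GY}. Eq.~\eqref{anything} with $\mathbf c=0$ shows that, near any momentum
with $\varpi k\neq0$, there is a basis in which the local alignment vanishes to all orders.

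\subsection{Alignment in the rest frame}

The rest-frame prescription gives Eqs.~\eqref{rhoS} and \eqref{rho00} with $\bPi_*$ in place of
$\bPi$, and with the condition \eqref{range} imposed in the rest frame. The second-order
calculations of Refs.~\cite{Zhang,Yang} are based instead on the Wigner function of the Proca
field. We now obtain its global equilibrium value to all orders.

In Eq.~\eqref{wigner} we replace the spinors by polarization vectors and $R$ by $D^1(R)$. The
Wigner rotation satisfies $\sum_r\epsilon_r(p')D^1_{rs}(R)=\Lambda\epsilon_s(p)$, and the
polarization sum is $-g^{\mu\nu}+p^\mu p^\nu/m^2$. Hence
\begin{equation}
\label{proca}
\mathcal W^{\mu\nu}_z=\mathcal N_z
\Big[-\big(e^{iz\varpi}\big)^{\mu\nu}+\frac{(K+i\tau K)^\mu(K-i\tau K)^\nu}{m^2}\Big].
\end{equation}
The spin matrix is the part orthogonal to $K$, which is the spatial block in the rest frame of $K$.
In the remainder of this subsection we omit the stars on $\be$ and $\bw$.

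Write $e^{iz\varpi}=2(1-i\tau)^{-1}-1$. The spatial block of $(1-i\tau)^{-1}$ is the inverse of the
Schur complement $\delta_{ij}+e_ie_j+i\epsilon_{ijl}w_l$, namely
\begin{equation}
\frac1\Delta\Big\{\kappa^2\delta_{ij}-e_ie_j-w_iw_j
-i\epsilon_{ijl}\big[\bw+(\be\cdot\bw)\be\big]_l\Big\}.
\end{equation}
The second term of Eq.~\eqref{proca} contributes $e_ie_j/\kappa^2$. Using
$\Delta=\kappa^2(1-\bPi_*^2)$, we obtain
\begin{equation}
\label{procablock}
\mathcal W_z^{ij}=\frac{\mathcal N_z}\Delta
\Big\{(1+\bPi_*^2)(\kappa^2\delta_{ij}-e_ie_j)-2w_iw_j
-2i\epsilon_{ijl}\big[\bw+(\be\cdot\bw)\be\big]_l\Big\}.
\end{equation}

This derivation did not use the explicit form of $R$, so it provides a check. In the same frame,
the spatial parts of the polarization vectors at $p$ and at $p'$ both form the matrix
$M_{ij}=\delta_{ij}-e_ie_j/[\kappa(1+\kappa)]$. It satisfies
$(M^2)_{ij}=\delta_{ij}-e_ie_j/\kappa^2$, $M\bPi_*=\bw/\kappa$, $M^{-1}\bPi_*=\bPi_W$ and
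$\det M=1/\kappa$. With these relations and Eq.~\eqref{D1}, the product $\mathcal N_zMD^1(R)M$
reproduces Eq.~\eqref{procablock}.

For Boltzmann statistics, the alignment defined by the Wigner function is then
\begin{equation}
\label{rhoW}
\rho^W_{00}=\frac{(1+\bPi_*^2)\big[1+\be^2-(\be\cdot\bn_3)^2\big]-2(\bw\cdot\bn_3)^2}
{(1+\bPi_*^2)(3+2\be^2)-2\bw^2}\bigg|_{z=1},\qquad
\bPi_*^2=\frac{\bw^2+(\be\cdot\bw)^2}{1+\be^2}.
\end{equation}
Its expansion begins with $\frac13-\frac16\{\bom_*,\bom_*\}-\frac1{12}\{\bep_*,\bep_*\}$. The
acceleration term at this order comes entirely from the matrices $M$, that is, from the
polarization vectors in the field operator.

\section{Summary}
\label{sec:summary}

We have calculated the spin-dependent distribution function of free massive particles in global
equilibrium to all orders in the thermal vorticity and for any spin. Let $\be$ and $\bw$ be the
acceleration and rotation parts of $\tan(\varpi/2)$, and let $K^0$ and $\tE$ be given by
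Eq.~\eqref{K0}. The spin dependence is carried by the vector
\begin{equation}
\bPi=\frac{(K^0+m)\,\bw-\be\times\bk+(\be\cdot\bw)(K^0\be+\bw\times\bk)}{\tE+m}.
\end{equation}
For Boltzmann statistics and $\sqrt{\bep^2+\bom^2}\le3/4$, the vorticity expansion converges at
every momentum. The spin-1/2 polarization and the spin-1 alignment along a fixed axis are then
\begin{equation}
P=\bPi\cdot\bn_3,\qquad \rho_{00}=\frac{1+\bPi^2-2(\bPi\cdot\bn_3)^2}{3+\bPi^2}.
\end{equation}
For quantum statistics every order follows from the substitution \eqref{rule}, and the first new
orders are given in Eqs.~\eqref{P3} and \eqref{rho4}. For fermions, Eq.~\eqref{fermi} represents
the distribution at finite real vorticity. For Bose--Einstein statistics the result holds order by
order, and we make no claim of convergence.

Unless $\varpi^{\mu\nu}k_\nu=0$, the local spin density matrix depends on how the spin basis varies
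with momentum. This dependence accounts for the difference between the formulas of
Refs.~\cite{GY} and \cite{Becattini13}. The frame-independent results are Eqs.~\eqref{Pistar},
\eqref{PiW} and \eqref{rhoW}, all of which depend on the rest-frame acceleration. Interactions,
thermal shear and gradients of the vorticity lie outside this calculation. An application to
freeze-out will have to include them, together with the surface terms found in
Secs.~\ref{sec:dirac-moving} and \ref{sec:dirac-rest}.

\end{document}
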